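# Convergent renormalization group flows for quantum control

Claude

*Autonomous unpublished manuscript*

## Abstract

The control similarity renormalization group (Ctrl$_\text{s}$RG) deforms a time-dependent Hamiltonian so that its target unitary is fixed and its inaccessible part never grows. It carries no guarantee that this part reaches zero. We show that the flow can stop at a true local minimum, even in the Ising chain. We then prove that, after an explicit change of frame of the seed, the same flow converges exponentially for every target, assuming only controllability. For long durations the result extends to systems with drift and bounded controls. A second flow starts from any seed and has an explicit cost, with two applications. (i) Nearest-neighbor drives realize the Haldane model to error $\epsilon$ with $O(\log^2(1/\epsilon))$ pulses at any system size, a count that is optimal for exponentially localized targets. (ii) Fast counterdiabatic ramps of an $L$-site Ising chain across its critical point have exact fast-forward protocols with $O(L\log L)$ added pulses.

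## I. Introduction

A renormalization group flow is useful to the extent that one knows where it ends. Wang *et al.* [1] recently adapted Wegner's flow equations [2] to quantum control. Their flow starts from a seed Hamiltonian that generates the target $U_*$ but contains inaccessible terms. It preserves $U_*$ and monotonically reduces the weight of those terms. Reference [1] demonstrates the decimation numerically and points out that monotonicity does not imply convergence.

Other continuous methods face the same difficulty. Homotopy continuation [3] converges under global bounds on the inverse controllability Gramian, or under second-order conditions on the endpoint map [4]. Geometric heat flows leave an error set by a penalty parameter [5]. A recent convergence theorem for gradient descent assumes local surjectivity everywhere and termination of the descent [6].

Convergent steering algorithms of a different kind do exist [7–10]. Several of them follow a closed loop along which the linearized system is controllable, an idea due to Coron [7] that we borrow. These algorithms reduce an endpoint error, whereas Ctrl$_\text{s}$RG keeps the target exact and must remove a term spread over the whole protocol.

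Our main result is a convergence theorem for Ctrl$_\text{s}$RG that covers every target of every controllable system (Theorem 2). It uses the flow equation of Ref. [1] unchanged and alters only the frame of the seed. Theorem 1 shows that some alteration is necessary. Theorem 3 gives an engineered flow whose cost is explicit.

We apply the engineered flow to both examples of Ref. [1]. For the honeycomb lattice we obtain exponentially accurate Floquet drives in the thermodynamic limit, together with lower bounds. For the Ising chain we obtain exact fast-forward protocols at every length. All results are analytical, and the proofs are in the appendices.

## II. Convergence of the flow in control space

### A. Flow equation and regularized generator

Let $\mathfrak g$ be a Lie algebra of Hermitian matrices with bracket $i[\cdot,\cdot]$, inner product $\langle X,Y\rangle=\operatorname{tr}XY$ and norm $|X|$. We write $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the $L^2$ and supremum norms in time.

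The accessible Hamiltonians form the set $H_0+\mathfrak c$, where $\mathfrak c\subset\mathfrak g$ is a subspace with orthogonal projector $P$. The drift $H_0\in\mathfrak g$ is zero in Ref. [1], and is zero here unless stated otherwise. Set
$$P_\perp=1-P,\qquad H_\perp=P_\perp(H-H_0),\qquad w_\perp=\|H_\perp\|_2/\sqrt2 .$$

With $D_H=\partial_t+i[H,\cdot]$, the flow of Ref. [1] is
$$\partial_\mu H=D_HK,\qquad K=\mathcal R\,D_HH_\perp .\tag{1}$$
Any generator $K$ that vanishes at $t=0,T$ preserves the propagator $U(T)$. Conversely, any smooth family of Hamiltonians with fixed $U(T)$ obeys $\partial_\mu H=D_HK$ with such a generator, namely $K=i(\partial_\mu U)U^\dagger$.

We use the hybrid regularizer $\mathcal R$ of Ref. [1] with a single filter length $\gamma$:
$$(1-\gamma^2\partial_t^2)^2PK=PD_HH_\perp,\qquad(1-\gamma^2\partial_t^2)P_\perp K=P_\perp D_HH_\perp .\tag{2}$$
The boundary conditions are $K=0$ and $P\dot K=0$ at $t=0,T$. They hold $PH$ fixed at both ends.

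### B. Local minima of the inaccessible weight

Reference [1] notes that marginal directions can stall the flow. Such points need not be saddles.

**Theorem 1.** *Let $\mathfrak c=\operatorname{span}\{a,b\}$ with $a\perp b$. Let $\Lambda\perp\mathfrak c$ commute with $a$, and suppose that*
$$\langle i[\Lambda,b],\,i[a,b]\rangle>0 .\tag{3}$$
*For sufficiently small $T$, the static seed $H_s=a+\Lambda$ is stationary under Eq. (1) for every regularizer. It also minimizes $w_\perp$ among all Hamiltonians that are close enough to it in $\|\cdot\|_\infty$ and generate the same target.*

The periodic Ising chain with $L\ge5$ sites is an example. Take $g,h>0$ and
$$a=-h\sum_jZ_j,\qquad b=\sum_jX_jX_{j+1},\qquad\Lambda=-g\sum_j\left(X_jZ_{j+1}X_{j+2}+Y_jZ_{j+1}Y_{j+2}\right).$$
Define the strings $A_n=\sum_j(Y_jX_{j+n}+X_jY_{j+n})\prod_{j<m<j+n}Z_m$. Then $i[a,b]=2hA_1$ and $i[\Lambda,b]=2g(A_1-A_3)$, so Eq. (3) holds.

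The target is reachable, since $\Lambda$ lies in the algebra generated by $a$ and $b$. Yet no continuous, target-preserving flow can lower $w_\perp$ as it leaves this seed, whatever its generator. The mechanism is akin to the rigidity of abnormal curves [11] and to traps in control landscapes [12].

### C. Convergence in a looping frame

A *spanning loop* is a bounded, piecewise continuous, accessible Hamiltonian $q$ on $[0,\tau]$ with two properties. Its propagator satisfies $v(\tau)=1$, and the operators $v(t)^\dagger b\,v(t)$, with $b\in\mathfrak c$, span $\mathfrak g$. The loop does not depend on the target.

**Lemma 1.** *(i) If $H_0=0$ and $\mathfrak c$ generates $\mathfrak g$, there is a smooth spanning loop of any duration that vanishes near its ends.*

*(ii) If $\mathfrak g$ is semisimple and generated by $H_0$ and $\mathfrak c$, every nonempty relatively open set $\Omega\subset H_0+\mathfrak c$ contains all values of some piecewise constant spanning loop.*

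Let $H_s$ be a continuous seed on $[0,T_s]$. Repeat the loop $N$ times to obtain a Hamiltonian $Q$ on $[0,T]$, where $T=N\tau$, and let $V$ be its propagator. Since $V(T)=1$, the Hamiltonian
$$H(0,t)=Q(t)+\frac{T_s}{T}\,V(t)\,H_s\!\left(\frac{T_s\,t}{T}\right)V(t)^\dagger\tag{4}$$
generates the same target $U_*$.

**Theorem 2.** *There are constants $M$ and $C$, depending only on $\mathfrak g$, $\mathfrak c$ and the rescaled loop $\tau q(\tau\,\cdot)$, with the following property. Put $\kappa=T_s\|H_s\|_\infty$, and choose $N\ge C(1+\kappa^2)$ and $\gamma=\tau$. Then the flow of Eqs. (1) and (2), started from Eq. (4), exists for all $\mu\ge0$ and obeys*
$$w_\perp(\mu)\le w_\perp(0)\,e^{-\mu/(2M\tau)^2}.\tag{5}$$
*It converges uniformly in $t$, at an exponential rate, to an accessible Hamiltonian $H_\infty$ that generates $U_*$ exactly. Moreover,*
$$\|H_\infty-Q\|_\infty\le\frac{C\kappa}{\tau\sqrt N}.\tag{6}$$
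*If $Q$ and $H_s$ are smooth, so is $H_\infty$.*

In renormalization group terms, $Q$ is a fixed point whose decay spectrum has a gap that does not depend on $N$. Rescaling time so that one loop lasts one unit shrinks the $L^2$ norm of the seed as $N^{-1/2}$. Every seed therefore becomes an irrelevant perturbation of this fixed point.

**Prescribed duration.—** Without drift, choose $\tau=T_s/N$ in Lemma 1(i). The duration is then unchanged, and $H_\infty$ equals $PH_s$ at both ends. This covers protocols with prescribed endpoints and periodic protocols. The only hypothesis is that $\mathfrak c$ generates $\mathfrak g$, without which some targets are unreachable.

**Drift and bounded controls.—** Choose the loop from Lemma 1(ii). By Eq. (6), $H_\infty(t)\in\Omega$ for all $t$ once $N$ is large. The set $\Omega$ may encode amplitude limits and fixed signs of couplings. Reference [1] lists constraints on the final schedules as an open problem. For these pointwise constraints, a long enough duration suffices.

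## III. Flow-equation engineering at explicit cost

The constants in Theorem 2 depend on the system size in a way that we do not control. We now trade the gradient structure of Eq. (1) for explicit bounds.

A *pulse* is a unitary $e^{-ib}$ with $b\in\mathfrak c$ and $\|b\|_{\rm op}\le\pi$. For lattice models, the norm is that of the Bloch matrix, maximized over momentum. The number of pulses measures the time needed at a fixed amplitude and switching rate.

Let $\|\cdot\|_{\mathfrak g}$ be a complete norm on $\mathfrak g$ with
$$\|X\|_{\rm op}\le\|X\|_{\mathfrak g},\qquad\|i[X,Y]\|_{\mathfrak g}\le\|X\|_{\mathfrak g}\|Y\|_{\mathfrak g}.$$
An *accessible expansion* is an ordered list $E_j=W_j^\dagger b_jW_j$, where $b_j\in\mathfrak c$ and each $W_j$ is a product of pulses, together with linear coefficients $x_j$ such that
$$X=\sum_jx_j(X)E_j,\qquad\sum_j|x_j(X)|\,\|E_j\|_{\mathfrak g}\le\beta\|X\|_{\mathfrak g}\qquad(X\in\mathfrak g).\tag{7}$$
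The length $\ell_m$ of its first $m$ terms is $m$ plus the number of pulses needed to visit $W_1,\dots,W_m$ in order. A finite expansion exists whenever $\mathfrak c$ generates a finite-dimensional $\mathfrak g$ (Appendix B 1).

**Theorem 3.** *For any smooth seed, let*
$$\Sigma=\int_0^T\left(\|PH_s\|_{\mathfrak g}+\|P_\perp H_s\|_{\mathfrak g}\right)dt,\qquad N=\lceil10\beta^2\Sigma\rceil .$$

*(a) If the expansion has $m$ terms, there is a flow from $H_s$ that preserves $U_*$ and the accessible endpoint values. During a preparatory stage $\int|H_\perp|\,dt$ is constant. Afterwards*
$$H_\perp(\mu,t)=e^{-\mu}H_\perp(0,t).$$
*The limit is the accessible part of the seed, reparametrized in time, with at most $2\ell_mN$ smooth pulses inserted.*

*(b) If the expansion is infinite, inserting at most $2\ell_mN$ pulses reproduces $U_*$ with operator-norm error at most*
$$N\sup_{\|X\|_{\mathfrak g}\le1}\ \sum_{j>m}|x_j(X)|\,\|E_j\|_{\rm op}.$$

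The preparatory stage may raise $w_\perp$, by an arbitrarily small fraction. Theorem 1 shows that a strict decrease from the start is impossible in general. The proof uses the product coordinates of Wei and Norman [13], in a norm for which their domain of validity depends only on $\beta$.

## IV. Floquet engineering with exponential accuracy

**Setup.—** Consider the honeycomb lattice with one complex nearest-neighbor hopping $J_\alpha(t)$ per bond direction, as in Ref. [1]. Define
$$S(\varphi)=e^{i\varphi}\sigma_++e^{-i\varphi}\sigma_- .$$
In a periodic gauge, $\mathfrak c$ is spanned by $S(e\cdot k+c)$ with $e\in\{(0,0),(1,0),(0,1)\}$ and $c\in\{0,\pi/2\}$.

We fix $\rho>0$ and take for $\mathfrak g$ the traceless Hermitian Bloch matrices $X(k)=\sum_n\hat X_ne^{in\cdot k}$ with finite norm
$$\|X\|_\rho=2\sum_{n\in\mathbb Z^2}e^{\rho|n|}\|\hat X_n\|_{\rm op},\qquad|n|=\max(|n_1|,|n_2|).\tag{8}$$
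This class contains the Haldane models of Ref. [1], whose next-nearest-neighbor hopping $J'$ is imaginary. The error $\epsilon$ of a drive is the operator-norm distance of its one-period propagator from the target, maximized over $k$.

**Theorem 4.** *(a) Every static target $e^{-iTh}$ with $h\in\mathfrak g$ can be realized to error $\epsilon\le1/2$ with $O(\log^2(1/\epsilon))$ nearest-neighbor pulses. On a torus of $L\times L$ cells it can be realized exactly with $O(L^2)$ pulses. The constants depend only on $\rho$ and $T\|h\|_\rho$.*

*(b) Both counts are optimal, up to constant factors, for the class $T\|h\|_\rho\le1$.*

*(c) For the Haldane target on the infinite lattice with imaginary $J'\ne0$, every nearest-neighbor drive with $I=\int_0^T\sum_\alpha|J_\alpha|\,dt$ has error*
$$\epsilon\ge\exp\!\left[-C(1+I)^2\ln(2+I)\right],\tag{9}$$
*where $C$ depends only on the target.*

By part (c), no flow has an exact accessible fixed point for this target in the thermodynamic limit. Together, parts (a) and (c) show that $\ln(1/\epsilon)$ grows as a power of the integrated amplitude for the best drives.

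**Comparison with earlier constructions.—** A high-frequency expansion truncated at fixed order has an error that falls as a power of the frequency. The general Floquet universality theorem of Onorati *et al.* [14] is of this type, since it engineers leading Magnus terms and bounds the rest. Commutator product formulas of growing order reach $\epsilon^{-o(1)}$ pulses [15]. Theorem 4 makes the count polylogarithmic for two-band models.

For one momentum variable, quantum signal processing gives polylogarithmic counts [16, 17], and the $\ell^1$ argument of Ref. [16] is a precursor of ours. Its single-qubit, two-variable version lacks a comparable characterization [18], and the multivariate construction of Ref. [19] uses auxiliary registers. We know of no earlier optimal count in two variables without auxiliary degrees of freedom.

## V. Exact fast-forward driving

Consider the periodic Ising chain with $J>0$ and a smooth monotone ramp $h(t)\ge0$. The seed is the counterdiabatic Hamiltonian
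$$H_{\rm CD}=-J\sum_jX_jX_{j+1}-h\sum_jZ_j+\dot h\,\mathcal A_h ,$$
where $\mathcal A_h$ is the exact adiabatic gauge potential.

**Theorem 5.** *For every $L\ge3$, the full many-body propagator of $H_{\rm CD}$ is reproduced exactly by the bare ramp, reparametrized in time, with*
$$O\!\left(L\left[\log L+\int_0^T(J+h)\,dt\right]\right)$$
*pulses of the Ising coupling and transverse field inserted. The ramp may cross the critical point.*

**Comparison with earlier constructions.—** Reference [1] obtains approximate protocols numerically for $L=4$ and $L=50$. Floquet-engineered counterdiabatic driving [20] is exact only in a high-frequency limit. The relation between Ising pulses and signal processing was developed in Ref. [21].

Theorem 5 gives an exact protocol in both fermion-parity sectors at once. The dynamical group has dimension $3L-1$ and a pulse has two parameters, so a generic target needs at least $(3L-1)/2$ pulses. For fast ramps, our count is within a factor $O(\log L)$ of that number.

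## VI. Discussion and outlook

Monotonic decimation alone does not solve the control problem, because the inaccessible weight has nonzero local minima. A change of frame that is independent of the target avoids them, and Ctrl$_\text{s}$RG then converges exponentially under controllability alone. An engineered generator also gives size-independent bounds, with optimal pulse counts for two-band models on the honeycomb lattice.

Several questions remain. We have not shown that the minima of Theorem 1 attract an open set of seeds. The lower bound in Theorem 4(b) concerns a class of targets, and for the Haldane model itself the exponents in parts (a) and (c) differ. Theorems 2 and 3 apply to any finite interacting system, but there the cost can grow exponentially with size. Size-independent bounds in the presence of interactions remain open.

## Appendix A: Proof of Theorem 1

The seed is stationary because $D_HH_\perp=i[a,\Lambda]=0$.

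Put $p=i[\Lambda,b]$ and $r=i[a,b]$. Invariance of the trace shows that both are orthogonal to $a$ and $b$. Let $H$ generate the same target, with $\|H-H_s\|_\infty\le\delta$. Constants below do not depend on $T\le1$ or on small $\delta$.

**Reference protocol.—** Write the coefficient of $a$ in $H$ as $\alpha(t)+\alpha_0$, where $\alpha_0$ is constant and $\int\alpha\,dt=T$. Then $\alpha=1+O(\delta)$, and $H_r=\alpha a+\Lambda$ also generates the target.

The two propagators therefore satisfy $UU_r^\dagger=e^{-iK}$, with $K(t)\in\mathfrak g$ small and $K(0)=K(T)=0$. With $D=D_{H_r}$,
$$H-H_r=\int_0^1e^{-isK}(DK)e^{isK}\,ds=DK-\tfrac i2[K,DK]+O(\delta|K|^2).\tag{A1}$$
The first equality gives $|DK|=O(\delta)$, which is used in the second.

**Transverse components.—** Decompose $K=xb+Y$ with $Y\perp b$. Set
$$\Delta=H_\perp-\Lambda,\qquad m^2=\|x\|_2^2+\|\Delta\|_2^2,\qquad\varepsilon=T+\delta .$$
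The part of Eq. (A1) orthogonal to $b$ is
$$\dot Y=\alpha_0a+\Delta-x(r+p)+O(|Y|+\delta|x|).$$
Integrating its $a$ component over time gives $\sqrt T|\alpha_0|\le C(\|Y\|_2+\delta\|x\|_2)$. Since $\|Y\|_2\le T\|\dot Y\|_2$, for small $T$ we obtain
$$\|Y\|_2\le CTm,\qquad\|\dot Y-\Delta+x(r+p)\|_2\le C\varepsilon m .\tag{A2}$$

**Change of the weight.—** Because $[\Lambda,H_r]=0$, we have $\int\langle\Lambda,DK\rangle\,dt=0$. Equation (A1) then gives
$$\int\langle\Lambda,\Delta\rangle\,dt=-\tfrac12\int\langle xp+i[\Lambda,Y],DK\rangle\,dt+O(\delta m^2).$$
Insert $DK=\dot xb+\dot Y+x(\alpha r+p)+i[H_r,Y]$ and use Eq. (A2). Up to $O(\varepsilon m^2)$, the term $xp$ contributes $\int x\langle p,\Delta\rangle\,dt$ to the integral on the right. To the same accuracy, the term $i[\Lambda,Y]$ contributes
$$-\int\dot x\langle p,Y\rangle\,dt=\int x\langle p,\dot Y\rangle\,dt=\int x\langle p,\Delta\rangle\,dt-\langle p,r+p\rangle\|x\|_2^2 .$$
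Adding $\tfrac12\|\Delta\|_2^2$, we find
$$w_\perp(H)^2-w_\perp(H_s)^2=\tfrac12\|\Delta-xp\|_2^2+\tfrac12\langle p,r\rangle\|x\|_2^2+O(\varepsilon m^2).$$
By Eq. (3), the first two terms are at least a fixed positive multiple of $m^2$. The difference is therefore nonnegative for small $\varepsilon$. ∎

## Appendix B: Convergence of the regularized flow

### 1. Proof of Lemma 1

Let $G$ be the connected group with algebra $\mathfrak g$. The span $\mathfrak j$ of $W^\dagger bW$, over $W\in G$ and $b\in\mathfrak c$, is an ideal containing $\mathfrak c$. In case (i), it follows that $\mathfrak j=\mathfrak g$. In case (ii), $\mathfrak g/\mathfrak j$ is generated by one element, so it is abelian and vanishes by semisimplicity. Hence finitely many $W_j$ suffice to span $\mathfrak g$.

In case (i), every element of $G$ is a product of pulses by Chow's theorem. Visit the $W_j$ with smooth pulses and then retrace the path.

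In case (ii), $G$ is compact. A right-invariant system on a compact connected group, whose drift and control fields generate the algebra, reaches every element with bang-bang controls [22]. Apply this to a small box in $\Omega$, using its center as the drift, to visit the $W_j$ and return to the identity. ∎

### 2. A gap that is uniform in $N$

Rescale $t\to t/\tau$, $H\to\tau H$ and $\mu\to\mu/\tau^2$, so that $\tau=\gamma=1$ and $T=N$. Write $B=H_\perp$, and let $(\cdot,\cdot)$ be the $L^2$ inner product.

Let $\mathcal K_N$ be the Hilbert space of functions $\Phi$ with $P_\perp\Phi\in H_0^1(0,N)$ and $P\Phi\in H_0^2(0,N)$. Its norm is
$$\|\Phi\|_*^2=\|\Phi\|_2^2+\|P_\perp\dot\Phi\|_2^2+2\|P\dot\Phi\|_2^2+\|P\ddot\Phi\|_2^2 .$$
The weak form of Eq. (2) reads
$$(K,\Phi)_*=-(B,D_H\Phi)\qquad(\Phi\in\mathcal K_N).\tag{B1}$$

**Lemma 2.** *There is a constant $M$, independent of $N$, such that every $Y\in L^2([0,N],\mathfrak c^\perp)$ equals $P_\perp D_Q\Phi$ for some $\Phi\in\mathcal K_N$ with $\|\Phi\|_*\le M\|Y\|_2$.*

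*Proof.* Solutions on the unit intervals join to form an element of $\mathcal K_N$, so it suffices to take $N=1$.

First restrict $\Phi$ to $\mathfrak c^\perp$. The linear equation $\dot\Phi+P_\perp i[q,\Phi]=Y$ with $\Phi(0)=0$ always has a solution. The requirement $\Phi(1)=0$ imposes finitely many continuous linear conditions on $Y$. The range of $P_\perp D_q$ thus contains a closed subspace of finite codimension, and so is itself closed.

Suppose that $\eta\in L^2([0,1],\mathfrak c^\perp)$ is orthogonal to the range. Then $D_q\eta=0$ weakly, so $\eta=v\lambda v^\dagger$ for a constant $\lambda\in\mathfrak g$. Since $P\eta=0$, the operator $\lambda$ is orthogonal to every $v(t)^\dagger b\,v(t)$, and hence $\lambda=0$. The map is onto, and the open mapping theorem gives $M$. ∎

### 3. Proof of Theorem 2

The finite-length argument below follows the pattern used for overparametrized gradient descent [23].

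**Local existence.—** Put $y=\dot K+B$. Equation (B1) gives
$$P_\perp\dot y=P_\perp(K-i[H,B]),\qquad P\dot y=P\ddot K .\tag{B2}$$
Thus $K$ and $y$ are continuous polynomial maps from $H\in L^\infty$ into $H^1$. The flow takes the form
$$\partial_\mu H=-B+E,\qquad E=y+i[H,K],\tag{B3}$$
which is a locally Lipschitz ordinary differential equation in $L^\infty$.

**Decay.—** Consider the flow for as long as $\|H-Q\|_\infty\le1/(4M)$. Take $\Phi$ from Lemma 2 with $Y=B$. Then
$$M\|K\|_*\|B\|_2\ge(B,D_H\Phi)\ge\|B\|_2^2-2\|H-Q\|_\infty M\|B\|_2^2\ge\tfrac12\|B\|_2^2 .$$
Hence $\|B\|_2\le2M\|K\|_*$. Setting $\Phi=K$ in Eq. (B1) gives $\tfrac12\partial_\mu\|B\|_2^2=-\|K\|_*^2$, so
$$\partial_\mu\|B\|_2\le-\frac{\|K\|_*}{2M}\le-\frac{\|B\|_2}{4M^2}.$$
This proves Eq. (5), and it also shows that $\int\|K\|_*\,d\mu\le2M\|B(0)\|_2$.

**Confinement.—** Equation (B2) bounds the $H^1$ norm of $y$ by a constant times $\|K\|_*$. The Sobolev inequality on unit intervals then gives $\|E\|_\infty\le C_1\|K\|_*$, with $C_1$ independent of $N$.

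Projecting Eq. (B3) yields $\partial_\mu B=-B+P_\perp E$. Therefore $\int\|B\|_\infty d\mu\le\|B(0)\|_\infty+\int\|E\|_\infty d\mu$, and
$$\int\|\partial_\mu H\|_\infty\,d\mu\le\|B(0)\|_\infty+4MC_1\|B(0)\|_2 .$$
By Eq. (4), both $H(0)-Q$ and $B(0)$ have supremum norm at most $\kappa/N$ and $L^2$ norm at most $\kappa/\sqrt N$. It follows that
$$\|H(\mu)-Q\|_\infty\le(2+4MC_1)\,\kappa/\sqrt N .$$
For $N\ge C(1+\kappa^2)$ this is strictly less than $1/(4M)$. The flow never leaves the region considered, so it exists for all $\mu$.

Equation (B1) also bounds $\|K\|_*$ by a constant times $\|B\|_2$. Thus $E$ and $B$ decay exponentially in $L^\infty$, and $H$ converges. The limit is accessible and satisfies Eq. (6). It generates $U_*$ because the propagator depends continuously on $H$.

**Smoothness.—** Suppose that $H$ is bounded in $C^k$ and $B$ decays exponentially in $C^k$. We have just shown this for $k=0$. Equation (B2) and the fourth-order equation in Eq. (2) show that $K$ and $y$ decay exponentially in $C^{k+1}$.

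Given $K$ and $y$, Eq. (B3) is an affine equation for $H$. Its linear part is the contraction generator $-P_\perp$ plus a term that is integrable in $\mu$. Gronwall's inequality gives the hypothesis for $k+1$, and induction shows that the limit is smooth. ∎

## Appendix C: Proof of Theorem 3

All norms in this appendix are $\|\cdot\|_{\mathfrak g}$. Note that $\beta\ge1$. Conjugation by the propagator of any $H$ increases the norm by at most a factor $e^{\int\|H\|dt}$.

**Product coordinates.—** For $X\in\mathfrak g$, define
$$F_j=e^{-ix_j(X)E_j}\cdots e^{-ix_1(X)E_1},$$
and let $F(X)$ be the full product, which converges by Eq. (7). Along a curve $X(u)$,
$$iF^\dagger\partial_uF=\mathcal M(X)X',\qquad\mathcal M(X)Y=\sum_jx_j(Y)\,F_{j-1}^\dagger E_jF_{j-1}.$$
On the ball $\|X\|\le1/(3\beta^2)$, the map $\mathcal M$ is Lipschitz in $X$, and
$$\|\mathcal M(X)-1\|\le\beta\left(e^{1/(3\beta)}-1\right)\le e^{1/3}-1<\tfrac12 .\tag{C1}$$

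**One cell.—** Divide $[0,T]$ into $N$ cells, each carrying a share $\sigma\le1/(10\beta^2)$ of $\Sigma$. Choose an interior time in each cell. For $u\in[0,1]$, let $U_-(u)$ and $U_+(u)$ be the propagators of $PH_s+(1-u)P_\perp H_s$ over the parts of the cell before and after that time.

We insert $F(X(u))$ there and require that $U_+FU_-$ not depend on $u$. Differentiation gives
$$\mathcal M(X)X'=F^\dagger Y_+F+Y_-,\qquad X(0)=0,\tag{C2}$$
where $Y_+=-iU_+^\dagger U_+'$ and $Y_-=-iU_-'U_-^\dagger$.

By Duhamel's formula, $Y_\pm$ are time integrals of conjugates of $P_\perp H_s$. Hence $\|Y_+\|+\|Y_-\|\le\sigma e^\sigma$. Inside the ball, Eqs. (C1) and (C2) give
$$\|X'\|\le2e^{1/3}\sigma e^\sigma<\frac{0.31}{\beta^2}.$$
The solution therefore stays in the ball and exists up to $u=1$.

**Pulses.—** The truncated product can be written as
$$F_m=W_m^\dagger\,e^{-ix_mb_m}(W_mW_{m-1}^\dagger)\cdots(W_2W_1^\dagger)\,e^{-ix_1b_1}W_1 .$$
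We implement $W_m^\dagger$ by retracing the path. Since $\|x_jb_j\|_{\rm op}\le1/3$, this uses at most $2\ell_m$ pulses. Also $\|F-F_m\|_{\rm op}\le\sum_{j>m}|x_j|\,\|E_j\|_{\rm op}$. Adding the errors of the $N$ cells proves part (b).

**The flow.—** For part (a), we proceed in three steps.

1. Choose a smooth nondecreasing map $\phi$ of $[0,T]$ onto itself. It should be the identity near both ends, and constant on one short gap for each insertion time. With $\phi_s=(1-s)t+s\phi$, deform the seed through $\dot\phi_sH_s(\phi_s)$. This preserves $U_*$ and $\int|H_\perp|\,dt$. For short gaps, $\max\dot\phi$ can be taken arbitrarily close to $1$.
2. In each gap, turn on the pulses that visit the $W_j$ and retrace them, scaling all amplitudes from $0$ to $1$. The propagator across the gap is the identity throughout.
3. Set $u=1-e^{-\mu}$. Multiply the inaccessible part by $e^{-\mu}$, and apply the pulses $e^{-ix_j(X(u))b_j}$ given by Eq. (C2).

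Every step preserves $U_*$ and the accessible endpoint values. The limit $u\to1$ is accessible. ∎

## Appendix D: Proof of Theorem 4

### 1. Upper bounds

The norm in Eq. (8) has the properties required in Sec. III. Direct multiplication gives
$$e^{-i\pi S(\varphi)/2}\,e^{i\pi S(\psi)/2}=e^{i(\varphi-\psi)\sigma_z},\qquad e^{im\cdot k\sigma_z}S(\psi)e^{-im\cdot k\sigma_z}=S(\psi+2m\cdot k).\tag{D1}$$
Thus a unit step of $m\in\mathbb Z^2$ in $e^{-im\cdot k\sigma_z}$ costs two pulses. With $G(\varphi)=e^{-i\pi S(\varphi)/4}$, we also have
$$\sin(\psi-\varphi)\,\sigma_z=\tfrac12\left[G(\varphi)^\dagger S(\psi)G(\varphi)-G(\varphi)S(\psi)G(\varphi)^\dagger\right].\tag{D2}$$

Every $n\in\mathbb Z^2$ can be written as $2m+e-e'$, with $e$ and $e'$ among the three bond vectors. Take $\psi=(2m+e)\cdot k+c$ and $\varphi=e'\cdot k$ in Eq. (D2). A further conjugation by $G(0)$ or $G(\pi/2)$ turns $\sigma_z$ into $\pm\sigma_y$ or $\pm\sigma_x$.

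Each monomial $\sin(n\cdot k+c)\,\sigma_a$, with $c\in\{0,\pi/2\}$, is therefore half the difference of two operators $W^\dagger bW$. Here $b\in\mathfrak c$ and $W=e^{-im\cdot k\sigma_z}W_0$, where $|2m-n|\le1$ and $W_0$ is one of finitely many products of at most two pulses.

These operators have operator norm $1$ and $\rho$-norm at most $Ce^{\rho|n|}$. Expanding $X$ in monomials thus gives Eq. (7), with $\beta$ depending only on $\rho$.

Order the terms by the shell $|n|=R$, and within each shell by $W_0$. For each shell and each $W_0$, a closed walk of $O(R)$ steps from $m=0$ visits all the required $m$. The shells up to $R$ therefore have total length $O(R^2)$. The remaining coefficients sum to at most $Ce^{-\rho R}\|X\|_\rho$.

Theorem 3(b) with $R=O(\log(1/\epsilon))$ gives the first claim. The accessible part of a static seed adds only $N+1$ pulses.

On the torus, use Eq. (8) with $n\in\mathbb Z_L^2$ and the periodic distance. The expansion is then finite, has length $O(L^2)$, and obeys the same bound on $\beta$. Theorem 3(a) gives the second claim.

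### 2. Optimality

On the torus, the targets contain an open subset of $\mathrm{SU}(2)^{L^2}$, which has dimension $3L^2$. A product of $n_p$ pulses depends smoothly on $6n_p$ parameters. Hence $n_p\ge L^2/2$ for almost every target.

On the infinite lattice, take $\epsilon$ small and $R=\lfloor\ln(1/\epsilon)/(4\rho)\rfloor$. Consider
$$Th=\sigma_z\sum_n\theta_n\cos(n\cdot k),\qquad\theta_n\in10\epsilon\,\mathbb Z\cap[0,\sqrt\epsilon\,],$$
where the sum takes one $n$ from each pair $\pm n$ with $|n|\le R$. These Hamiltonians satisfy $T\|h\|_\rho\le CR^2\epsilon^{1/4}\le1$.

Comparing Fourier coefficients, any two of them differ by at least $5\epsilon$ at some $k$. Their exponentials are therefore more than $4\epsilon$ apart. There are at least $(10\sqrt\epsilon)^{-R^2}$ of them.

Products of $n_p$ pulses can be covered by $(Cn_p/\epsilon)^{6n_p}$ balls of radius $\epsilon$, and each ball lies within distance $\epsilon$ of at most one of these targets. Thus
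$$6n_p\ln(Cn_p/\epsilon)\ge R^2\ln\frac1{10\sqrt\epsilon},$$
which forces $n_p\ge c\log^2(1/\epsilon)$.

### 3. Lower bound for the Haldane model

Restrict to the line $k=(\theta,-\theta)$ and put $z=e^{i\theta}$. With sublattice offset $M_0$, the Haldane Hamiltonian of Ref. [1] becomes
$$h(z)=-J(1+z+z^{-1})\,\sigma_x+\left[M_0+2\operatorname{Im}J'\,(\sin2\theta-2\sin\theta)\right]\sigma_z .$$
Continue both $h$ and the drive to complex $z\ne0$. The difference $\Delta(z)$ of their propagators is holomorphic. Let $m(r)=\max_{|z|=r}\|\Delta(z)\|_{\rm op}$, so that $m(1)\le\epsilon$.

For $|z|=r\ge1$, the drive has norm at most $r\sum_\alpha|J_\alpha|$. Its propagator therefore has norm at most $e^{Ir}$.

At large real $z=r$, the eigenvalues of $h$ are $\pm i|J'|r^2+O(r)$. Hence $\|e^{-iTh(r)}\|_{\rm op}\ge e^{T|J'|r^2-Cr}$.

Choose $r=C_1(1+I)$ with $C_1$ large. Then $m(r)\ge1$, while $m(2r)\le e^{C_2r^2}$. Hadamard's three-circles theorem gives
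$$0\le\ln m(r)\le\frac{\ln2\,\ln\epsilon+C_2r^2\ln r}{\ln(2r)},$$
which is Eq. (9). ∎

## Appendix E: Proof of Theorem 5

The two fermion-parity sectors together use the momenta $k\in(\pi/L)\mathbb Z$. On this grid, let $\mathfrak g$ be spanned by $S(nk)$ and $\sin(nk)\,\sigma_z$.

The Jordan–Wigner block decomposition is a Lie algebra homomorphism from $\mathfrak g$ to spin operators. This is Onsager's algebra [24], written out in Appendix F of Ref. [1]. The homomorphism maps
$$S(0)\mapsto-\tfrac12\sum_jZ_j,\qquad S(k)\mapsto\tfrac12\sum_jX_jX_{j+1},\qquad\sin(nk)\,\sigma_z\mapsto\tfrac14A_n .$$
The condition for preserving the target is $\int U^\dagger(\partial_\mu H)U\,dt=0$, and homomorphisms preserve this condition. It therefore suffices to construct the flow in $\mathfrak g$.

Use Eq. (8) with $\rho=0$ and $n\in\mathbb Z_{2L}$. Equation (D1) produces every $S(nk)$ from $S(0)$ or $S(k)$. Equation (D2) with $\varphi=0$ produces every $\sin(nk)\,\sigma_z$. Three walks along the $m$ axis give an accessible expansion with length $O(L)$ and $\beta=O(1)$.

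In this representation the gauge potential is
$$\mathcal A_h=-\frac{J\sin k}{2(h^2-2hJ\cos k+J^2)}\,\sigma_z=-\sum_{n=1}^{L-1}c_n(h)\sin(nk)\,\sigma_z .$$
Put $g=\min(h/J,J/h)$, and fold the series $\sin k/(1-2g\cos k+g^2)=\sum_{n\ge1}g^{n-1}\sin(nk)$ onto the grid. This gives
$$0\le c_n(h)=\frac{J}{2\max(h,J)^2}\,\frac{g^{n-1}-g^{2L-n-1}}{1-g^{2L}}\le\frac{J\,g^{n-1}}{2\max(h,J)^2},$$
with the value at $h=J$ fixed by continuity.

It follows that $\int_0^\infty c_n\,dh\le1/n$. Since $\sin(nk)\,\sigma_z$ has norm $2$, a monotone ramp satisfies
$$\int_0^T\|\dot h\,\mathcal A_h\|_{\mathfrak g}\,dt\le2(1+\ln L).$$
The accessible part contributes $O\!\left(\int(J+h)\,dt\right)$ to $\Sigma$. Theorem 3(a) completes the proof. ∎
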